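\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\drm}{\mathrm{d}}
\newcommand{\euler}{\mathrm{e}}

\begin{document}

\title{A short proof of localization via fractional moments\\ for alloy-type models on $\ZZ$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Elgart, Tautenhahn and Veseli\'c proved exponential decay of fractional moments of Green's function, and spectral localization, for strongly disordered alloy-type models on $\ZZ$ with a finitely supported single-site potential of arbitrary sign. We obtain their theorems from one estimate on determinants, proved by a short induction over principal minors. Gaps in the support need no separate treatment, and the coupling constants only need a bounded density.
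\end{abstract}

\section{Introduction}

Localization for random Schr\"odinger operators on a lattice is usually proved by the multiscale analysis of Fr\"ohlich and Spencer \cite{FS} or by the fractional moment method of Aizenman and Molchanov \cite{AM}. In their classical form both use that the operator is monotone in the random variables. This fails for the alloy-type potential $V_\omega(x)=\sum_k\omega_k u(x-k)$ when the single-site potential $u$ changes sign.

Elgart, Tautenhahn and Veseli\'c \cite{ETV10} overcame this difficulty in one dimension. They observed that Green's function between the ends of an interval is the reciprocal of a determinant, and that a determinant can be averaged regardless of signs. They apply this to short blocks, which they join by geometric resolvent identities. If the support of $u$ has gaps, they also change variables in the probability space, and for this the density has to be weakly differentiable or compactly supported. To reach spectral localization they then prove an a priori bound near the diagonal and a Wegner estimate.

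In this paper we do not cut the interval into blocks. Green's function $G(z;x,y)$ is the reciprocal of a single determinant of size $|x-y|+1$. This determinant is a polynomial in any one coupling constant, and its top coefficient is, up to a constant, the principal minor obtained by deleting the sites on which that coupling constant acts. Each integration therefore deletes some sites and gains a small factor for each of them. When no site is left, exponential decay is proved. The argument uses no geometric resolvent iteration and no change of variables, and the passage to localization needs neither an a priori bound nor a Wegner estimate.

Let us compare this with the other known proofs. Large disorder localization in higher dimensions was obtained in \cite{ETV11} under a sign condition at the boundary of the support of $u$, and by Kr\"uger \cite{K} via multiscale analysis; see the survey \cite{EKTV}. The shortest earlier proof of fractional moment decay for arbitrary finitely supported $u$ that we know is due to Elgart, Shamis and Sodin \cite{ESS}. It works in every dimension, and it also gives diagonal bounds and dynamical localization, which we do not address. It rests on two-sided estimates for averages of ratios of polynomials and on a reverse H\"older inequality in several variables. These require a moment condition on the coupling constants, which also restricts the fractional exponent. We need only an upper bound for the average of a negative power of one polynomial in one variable. For bounded potentials on $\ZZ$, Damanik, Gorodetski and Kleptsyn \cite{DGK} proved spectral localization at any disorder for general block factors. Their result relies on a non-stationary Furstenberg theorem and does not concern fractional moments.

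Several ingredients of our proof are borrowed. Lemmas~\ref{lemma:poly} and~\ref{lemma:green} are, in essence, Lemma~3.1 and the first step in the proof of Lemma~3.3 of \cite{ETV10}. An induction over principal minors was used by Friedland and Giladi \cite{FG} to bound the probability of a small determinant when the diagonal entries are independent. Proposition~\ref{prop:twobox} is the argument of Macera and Sodin \cite[Section~2.3]{MS}, which follows earlier work of Jitomirskaya and Zhu \cite{JZ}, and the last step is the standard one, cf.\ \cite{DK}. Our contribution is Lemma~\ref{lemma:det}, for overlapping single-site potentials, and its use on the whole interval at once. All proofs are included.

\section{Model and results}\label{sec:model}

On $\ell^2(\ZZ)$ let
\[
 H_\omega=-\Delta+V_\omega,\qquad (\Delta\psi)(x)=\psi(x-1)+\psi(x+1),\qquad
 V_\omega(x)=\sum_{k\in\ZZ}\omega_k\,u(x-k).
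\]
The coupling constants $\omega_k$ are independent, with a common density $\rho\in L^\infty(\RR)$. We write $\PP$ and $\EE$ for probability and expectation, and $\EE_{\{k\}}$ for the average over $\omega_k$ alone. Since $\Delta$ is bounded, $H_\omega$ is self-adjoint on the domain of the multiplication operator $V_\omega$.

The function $u\colon\ZZ\to\RR$ has finite, non-empty support $\Theta$. After a translation we may assume $\min\Theta=0$ and $\max\Theta=n-1$. We set
\[
 N=|\Theta|\le n,\qquad u_{\min}=\min_{j\in\Theta}|u(j)|,
\]
and let $r$ be the largest number of consecutive integers in $\{0,\dots,n-1\}\setminus\Theta$. Thus $r=0$ if $\Theta$ has no gap.

For $\Gamma\subset\ZZ$ the restrictions to $\ell^2(\Gamma)$ are denoted by $\Delta_\Gamma$, $V_\Gamma$ and $H_\Gamma=-\Delta_\Gamma+V_\Gamma$. Green's function is
\[
 G_\Gamma(z;x,y)=\langle\delta_x,(H_\Gamma-z)^{-1}\delta_y\rangle ,
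\]
and it is symmetric in $x$ and $y$. An \emph{interval} is a finite or infinite set of consecutive integers, possibly $\ZZ$ itself. For an exponent $t\in(0,1/N)$ we define
\begin{equation}\label{eq:q}
 \kappa=\frac{(2\|\rho\|_\infty)^t}{(1-Nt)^{1/N}}
 \qquad\text{and}\qquad q=\frac{\kappa}{u_{\min}^{\,t}} .
\end{equation}
For fixed $u$ and $t$ we have $q<1$ as soon as $\|\rho\|_\infty$ is small enough.

\begin{theorem}\label{thm:fm}
Let $t\in(0,1/N)$, let $\Gamma\subset\ZZ$ be an interval, and let $x,y\in\Gamma$ with $|x-y|\ge n+r-1$. Then for all $z\in\CC\setminus\RR$
\begin{equation}\label{eq:fm}
 \EE\bigl\{|G_\Gamma(z;x,y)|^t\bigr\}\le q^{|x-y|+1}.
\end{equation}
If $\Gamma$ is finite, then each fixed $E\in\RR$ is almost surely not an eigenvalue of $H_\Gamma$, and \eqref{eq:fm} holds for $z=E$ as well.
\end{theorem}

\begin{theorem}\label{thm:loc}
Let $\|\rho\|_\infty<u_{\min}/(2\euler)$. Then almost surely the spectrum of $H_\omega$ is pure point and all eigenfunctions decay exponentially.
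\end{theorem}

\begin{remark}
These statements contain the three main theorems of \cite{ETV10}.
\begin{enumerate}[(i)]
\item Theorem~2.1 of \cite{ETV10} asserts $\EE\{|G_\ZZ(z;x,y)|^{s/n}\}\le C\euler^{-m|x-y|}$ for $\Theta=\{0,\dots,n-1\}$, $s\in(0,1)$, $|x-y|\ge n$ and small $\|\rho\|_\infty$. This is \eqref{eq:fm} with $r=0$, $t=s/n$, $C=1$ and $m=-\ln q$.
\item Theorem~2.2 of \cite{ETV10} asserts the same bound for general $\Theta$, $s<n/(n+r)$ and $|x-y|\ge2(n+r)$. It assumes either that $\rho\in W^{1,1}(\RR)$ with $\|\rho'\|_{L^1}$ small, or that $\rho$ has compact support and $\|\rho\|_\infty$ is small. As $\|\rho\|_\infty\le\frac12\|\rho'\|_{L^1}$ and $s/n<1/N$, both cases follow from \eqref{eq:fm}, even for all $s\in(0,1)$.
\item Theorem~2.3 of \cite{ETV10} is Theorem~\ref{thm:loc} for compactly supported $\rho$ with $\|\rho\|_\infty$ sufficiently small.
\end{enumerate}
\end{remark}

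\section{Fractional moment bounds for determinants}\label{sec:det}

In this section and the next, $t\in(0,1/N)$ is fixed. We use the convention $0^{-t}=\infty$. The first lemma treats a single coupling constant.

\begin{lemma}\label{lemma:poly}
If $p$ is a monic complex polynomial of degree $l\le N$, then $\EE\{|p(\omega_0)|^{-t}\}\le\kappa^l$.
\end{lemma}

\begin{proof}
Put $s=Nt<1$ and $a=2\|\rho\|_\infty$. For $w\in\CC$ we have $\PP\{|\omega_0-w|<\varepsilon\}\le a\varepsilon$, and hence
\[
 \EE\bigl\{|\omega_0-w|^{-s}\bigr\}\le\int_0^\infty\min\{1,a\lambda^{-1/s}\}\,\drm\lambda=\frac{a^s}{1-s}=\kappa^N .
\]
Write $|p(\omega_0)|^{-t}=\prod_{i=1}^l|\omega_0-w_i|^{-t}$ and apply H\"older's inequality with $N$ factors, of which $N-l$ are equal to one.
\end{proof}

The second lemma is the core of the proof.

\begin{lemma}\label{lemma:det}
Let $\Lambda,K\subset\ZZ$ be finite sets with $\Lambda\subset K+\Theta$. Let $A$ be a random complex matrix, indexed by $\Lambda$, which depends only on the $\omega_k$ with $k\notin K$. Then
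\[
 \EE\bigl\{|\det(A+V_\Lambda)|^{-t}\bigr\}\le q^{|\Lambda|}.
\]
\end{lemma}

\begin{proof}
For $S\subset\Lambda$ let $D_S$ be the principal minor of $A+V_\Lambda$ with rows and columns in $S$, and let $D_\emptyset=1$. We show $\EE\{|D_S|^{-t}\}\le q^{|S|}$ by induction on $|S|$. The case $S=\emptyset$ is trivial.

If $S\ne\emptyset$, choose $k\in K$ such that $J=S\cap(k+\Theta)$ is not empty. The variable $\omega_k$ enters $D_S$ only through the terms $\omega_ku(j-k)$ in the diagonal entries $j\in J$. Therefore $D_{S\setminus J}$ does not depend on $\omega_k$, and multilinearity of the determinant gives
\[
 D_S=\Bigl(D_{S\setminus J}\prod_{j\in J}u(j-k)\Bigr)\,\omega_k^{|J|}+\text{lower powers of }\omega_k .
\]
Since $|J|\le N$, Lemma~\ref{lemma:poly} yields
\begin{equation}\label{eq:step}
 \EE_{\{k\}}\bigl\{|D_S|^{-t}\bigr\}\le\kappa^{|J|}\prod_{j\in J}|u(j-k)|^{-t}\,|D_{S\setminus J}|^{-t}\le q^{|J|}\,|D_{S\setminus J}|^{-t}.
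\end{equation}
(If $D_{S\setminus J}=0$, this holds trivially.) Now average over the other variables and apply the induction hypothesis to $S\setminus J$.
\end{proof}

\section{Exponential decay of Green's function}\label{sec:exp}

In this section we express Green's function through a determinant of the above form and deduce Theorem~\ref{thm:fm}.

\begin{lemma}\label{lemma:green}
Let $\Gamma$ be an interval, $x,y\in\Gamma$ with $x\le y$, $\Lambda=\{x,\dots,y\}$ and $z\in\CC\setminus\RR$. Then there is a matrix $A$, which depends on $\omega$ only through the potential outside $\Lambda$, such that
\[
 G_\Gamma(z;x,y)=\frac{1}{\det(A+V_\Lambda)} .
\]
\end{lemma}

\begin{proof}
Let $\Gamma_-$ and $\Gamma_+$ be the parts of $\Gamma$ to the left and to the right of $\Lambda$. Put
\[
 \beta_-=G_{\Gamma_-}(z;x-1,x-1),\qquad \beta_+=G_{\Gamma_+}(z;y+1,y+1),
\]
with $\beta_\pm=0$ if $\Gamma_\pm$ is empty. With $\Pi_j$ the projection onto $\delta_j$, set
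\[
 A=-\Delta_\Lambda-z-\beta_-\Pi_x-\beta_+\Pi_y\qquad\text{and}\qquad M=A+V_\Lambda .
\]
Let $\psi=(H_\Gamma-z)^{-1}\delta_y$, extended by zero outside $\Gamma$. On $\Gamma_-$ the equation $(H_\Gamma-z)\psi=\delta_y$ reads $(H_{\Gamma_-}-z)\psi|_{\Gamma_-}=\psi(x)\delta_{x-1}$. Hence $\psi(x-1)=\beta_-\psi(x)$, and in the same way $\psi(y+1)=\beta_+\psi(y)$. On $\Lambda$ the equation therefore becomes $M\psi|_\Lambda=\delta_y$.

Deleting row $y$ and column $x$ from $M$ leaves a triangular matrix of size $y-x$ with $-1$ on the diagonal, so the corresponding cofactor equals $1$. By Cramer's rule, $\psi(x)\det M=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fm}]
By symmetry let $x\le y$. Put $\Lambda=\{x,\dots,y\}$ and $K=\{x,\dots,y-n+1\}$. The interval $K$ has at least $r+1$ elements, and neighbouring elements of $\Theta$ differ by at most $r+1$. Consequently
\[
 K+\Theta=\Lambda .
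\]
In particular, the $\omega_k$ with $k\in K$ do not affect the potential outside $\Lambda$. So the matrix $A$ of Lemma~\ref{lemma:green} satisfies the hypothesis of Lemma~\ref{lemma:det}, and \eqref{eq:fm} follows.

If $\Gamma$ is finite and $E\in\RR$, then Lemma~\ref{lemma:det} with $\Lambda=K=\Gamma$ and $A=-\Delta_\Gamma-E$ shows that $\det(H_\Gamma-E)\ne0$ almost surely. Fatou's lemma, applied as $z\to E$, gives \eqref{eq:fm} for $z=E$.
\end{proof}

\begin{remark}
The explicit disorder condition of \cite[Theorem~4.3]{ETV10} can be recovered too. Let $\Theta=\{0,\dots,n-1\}$ and $t=s/n$. Use the first inequality in \eqref{eq:step} for $k=x,x+n,x+2n,\dots$ as long as $k\in K$, and Lemma~\ref{lemma:det} for the remaining sites, of which there are fewer than $n$. This bounds the left side of \eqref{eq:fm} by
\[
 \max\{1,q^{n-1}\}\,\theta^{\lfloor(|x-y|+1)/n\rfloor},\qquad
 \theta=\frac{(2\|\rho\|_\infty)^s}{1-s}\,\Bigl|\prod_{j\in\Theta}u(j)\Bigr|^{-s/n}.
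\]
The corresponding constant in \cite{ETV10} is $s^{-s}\theta$, which is larger than $\theta$.
\end{remark}

\section{Localization}\label{sec:loc}

In this section we prove Theorem~\ref{thm:loc}. Since $(1-s)^{1/s}\to1/\euler$ as $s\to0$, its hypothesis allows us to fix $t\in(0,1/N)$ with $q<1$.

For $x\in\ZZ$ and an integer $L\ge n+r$ let $\Lambda_{x,L}=\{x-L,\dots,x+L\}$ and $\eta_L=q^{L/(2t)}$. We abbreviate $D(E)=\det(H_{\Lambda_{x,L}}-E)$ and $g_\pm(E)=G_{\Lambda_{x,L}}(E;x,x\pm L)$. By Cramer's rule $Dg_\pm$ are real polynomials of degree at most $2L$. Thus
\[
 F_{x,L}=(Dg_-)^2+(Dg_+)^2-\eta_L^2D^2
\]
is a real polynomial of degree $4L+2$ with negative leading coefficient. For $E\in\RR$ we call $\Lambda_{x,L}$ \emph{$E$-regular} if $F_{x,L}(E)<0$, and \emph{$E$-singular} otherwise. Regularity means precisely that $D(E)\ne0$ and $g_-(E)^2+g_+(E)^2<\eta_L^2$. Theorem~\ref{thm:fm} and Markov's inequality give, for each fixed $E$,
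\begin{equation}\label{eq:fixed}
 \PP\{F_{x,L}(E)\ge0\}\le2\bigl(\sqrt2/\eta_L\bigr)^t q^{L+1}\le3q^{L/2}.
\end{equation}
Following \cite{MS}, we pass from one energy to all energies.

\begin{proposition}\label{prop:twobox}
If $L\ge n+r$ and $|x-y|\ge2L+n$, then
\[
 \PP\{\exists\,E\in\RR:\ \Lambda_{x,L}\text{ and }\Lambda_{y,L}\text{ are both $E$-singular}\}\le6(4L+2)\,q^{L/2}.
\]
\end{proposition}

\begin{proof}
The polynomials $F=F_{x,L}$ and $\tilde F=F_{y,L}$ depend on disjoint sets of coupling constants, so they are independent. Suppose that the compact set $\{E\in\RR:F(E)\ge0,\ \tilde F(E)\ge0\}$ is not empty. At its largest point $F$ and $\tilde F$ cannot both be strictly positive. Hence either $\tilde F\ge0$ at a real zero of $F$, or $F\ge0$ at a real zero of $\tilde F$.

Conditionally on $F$, its real zeros are at most $4L+2$ fixed numbers. By \eqref{eq:fixed} the first alternative has probability at most $3(4L+2)q^{L/2}$, and the same is true of the second.
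\end{proof}

The last ingredient is the Schnol--Berezanskii theorem, see e.g.\ \cite[Section~7]{Kirsch}. We recall the proof to show that the potential may be unbounded.

\begin{lemma}\label{lemma:schnol}
Let $V\colon\ZZ\to\RR$ be arbitrary. The projection-valued spectral measure $P$ of $H=-\Delta+V$ is carried by the set of $E\in\RR$ for which the difference equation $H\psi=E\psi$ has a solution $\psi\not\equiv0$ with $|\psi(j)|\le C(1+|j|)$ for some $C$.
\end{lemma}

\begin{proof}
Let $\mu_{jk}=\langle\delta_j,P(\cdot)\delta_k\rangle$ and $\mu=\sum_j(1+|j|)^{-2}\mu_{jj}$. Then $\mu$ and $P$ have the same null sets. For $\mu$-almost every $E$ the densities $f_{jk}=\drm\mu_{jk}/\drm\mu$ form a positive semidefinite matrix with $\sum_j(1+|j|)^{-2}f_{jj}(E)=1$. This matrix is non-zero and satisfies $|f_{jk}(E)|\le(1+|j|)(1+|k|)$. Its columns solve $H\psi=E\psi$ for $\mu$-almost every $E$, because $\langle H\delta_j,P(B)\delta_k\rangle=\int_BE\,\drm\mu_{jk}(E)$ for all Borel sets $B$.
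\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loc}]
By Proposition~\ref{prop:twobox} and the Borel--Cantelli lemma, almost every $\omega$ has the following property. For each $x\in\ZZ$, for all but finitely many $y\in\ZZ$, and with $L=\lfloor|x-y|/3\rfloor$, there is no $E\in\RR$ for which $\Lambda_{x,L}$ and $\Lambda_{y,L}$ are both $E$-singular. Fix such an $\omega$.

Let $\psi\not\equiv0$ solve $H_\omega\psi=E\psi$ with $E\in\RR$ and $|\psi(j)|\le C(1+|j|)$. On any box $\Lambda=\Lambda_{w,L}$ we have
\[
 (H_\Lambda-E)\psi|_\Lambda=\psi(w-L-1)\,\delta_{w-L}+\psi(w+L+1)\,\delta_{w+L}.
\]
If this box is $E$-regular, it follows that
\begin{equation}\label{eq:poisson}
 |\psi(w)|\le2C\,(|w|+L+2)\,\eta_L .
\end{equation}
Choose $x$ with $\psi(x)\ne0$. As $\eta_L$ decays exponentially, \eqref{eq:poisson} shows that $\Lambda_{x,L}$ is $E$-singular for all large $L$. Hence for all large $|y|$ the box $\Lambda_{y,L}$ with $L=\lfloor|x-y|/3\rfloor$ is $E$-regular, and \eqref{eq:poisson} gives
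\[
 |\psi(y)|\le C'\,|y|\,q^{|y|/(6t)}
\]
with $C'$ independent of $y$. So $\psi$ decays exponentially. Since $V_\omega\psi=(E+\Delta)\psi\in\ell^2(\ZZ)$, it is an eigenfunction of $H_\omega$.

By Lemma~\ref{lemma:schnol} the spectral measure is thus carried by the eigenvalues, so the spectrum is pure point. Every eigenfunction is bounded, and hence decays exponentially by the same argument.
\end{proof}

\end{document}
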